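\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sF}{\mathcal F}
\newcommand{\sB}{\mathcal B}
\newcommand{\sK}{\mathcal K}
\newcommand{\sje}{\mathcal{JE}^{gen}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Pf}{Pf}

\title{Torelli theorems for the $(1,1)$ period matrix\\ of an elliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

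\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a Jacobian elliptic surface whose singular fibres are irreducible and nodal and whose classifying morphism is simply ramified. Shepherd-Barron used a natural orthonormal basis of $H^{1,1}_{prim}(X)$ to define a period map $H$ with values in a complex orthogonal group. He showed that $H$ is generically immersive when the geometric genus is large enough compared with the irregularity.

We remove this restriction and prove that $H$ always satisfies a generic global Torelli theorem. For rational surfaces no genericity is needed: $H$ is injective and is everywhere an immersion. In every other case $H$ fails to be an injective immersion.
\end{abstract}

\noindent AMS classification: 14C34, 14J27, 32G20.

\section{Review and statement of results}

Let $f:X\to C$ be a complex Jacobian elliptic surface of geometric genus $h$ and irregularity $q$, with $12d$ singular fibres, all of type $I_1$. So $d=h+1-q\ge1$. The ramification divisor $Z$ of the classifying morphism $C\to\overline{\mathcal E\ell\ell}$ has degree $N=10d+2q-2$. The surfaces for which $Z=\sum P_i$ is reduced form a smooth $N$-dimensional stack $\sje$, and the periods $\tau_i$ of the fibres over the $P_i$ are local co-ordinates on it.

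Put $V_\Z=H^2(X,\Z)_{prim}$, a unimodular lattice of signature $(2h,N)$, and let $F^2\subset F^1\subset V=V_\Z\otimes\C$ be the Hodge filtration. Shepherd-Barron \cite{SB1,SB3} showed that $F^1/F^2$ has an orthonormal basis $\eta_1,\dots,\eta_N$, canonical up to order and signs, where $\eta_i$ is a $2$-form of the second kind with a double pole over $P_i$.

An isotropic $h$-plane $L\subset V$ is \emph{good} if $F^2\cap L^\perp=0$ or, equivalently, $L\cap F^1=0$. Then each $\eta_i$ has a unique representative in $L^\perp$. A \emph{framing} of $X$ consists of
\begin{itemize}
\item a choice of order and signs for the $\eta_i$,
\item a good $L$ that is defined over $\Q$, and
\item an isometry $\psi$ from $(L^\perp\cap V_\Z)/(L\cap V_\Z)$ to a fixed lattice $\Lambda$.
\end{itemize}
Framed surfaces form a complex manifold $\sF$, \'etale over $\sje$ with countable fibres. The period map is
$$H=[\psi(\eta_1),\dots,\psi(\eta_N)]:\sF\to\mathcal T_\Lambda,$$
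where $\mathcal T_\Lambda$ is the $O_N$-torsor of orthonormal bases of $\Lambda_\C$. The map $H_L$ of \cite[\S3]{SB3} is the pull back of $H$ to a space on which all of $V_\Z$ is marked.\footnote{An extension across the locus where $L$ is not good is also asserted there. However, $H$ is unbounded near any such point. Indeed $L\cap F^2=0$, as $L$ is real, so if $H$ stayed bounded then the $\eta_i$ would have limits in $L^\perp$. Then $L\cap F^1$ would be orthogonal to $F^1$, and so zero.}

In \cite{SB3} it is shown that $H$ satisfies a non-linear differential equation, the ecliptic equation, and that $H$ is generically immersive if $4d\ge 2q+1$. We prove the following.

\begin{theorem}\label{A}
Suppose only that $h\ge q\ge0$.
\begin{enumerate}
\item $H$ is generically immersive on every component of $\sF$.
\item If $X$ lies outside a certain countable union of locally closed analytic substacks of $\sje$ of positive codimension, then $H^{-1}(H(x))=\{x\}$ for every framing $x$ of $X$.
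\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
$H$ is an injective immersion if and only if $h=0$. More precisely:
\begin{enumerate}
\item if $h=0$ then $H$ is injective, and its derivative is injective at every point;
\item if $h\ge2$ then the points where $H$ is not immersive have dense image in $\sje$;
\item if $h=1$, or $h>q\ge1$, or $q=0$ and $h$ is odd, then $H$ has an infinite fibre.
\end{enumerate}
\end{theorem}

So every rational surface in $\sje$ is determined by eight orthogonal lines in $E_8\otimes\C$, although its Hodge structure has no moduli. Theorem \ref{A} also includes the case $h=q=1$, where generic Torelli is false for the ordinary period map \cite{EGW}. We do not decide whether $H$ is everywhere immersive when $h=1$. Nor do we decide whether non-isomorphic special surfaces with $h>0$ can share a value of $H$: the infinite sets that we construct for (3) consist of framings of one surface.

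\section{Forms of the second kind}

In this section $Z$ may be non-reduced, but $P_i$ always denotes a simple point of it. Let $M=f_*\omega_{X/C}$. Write the smooth fibres locally as $\C/c_0(\Z+\Z\tau)$, with co-ordinate $v$, where $c_0$ is an absolute constant to be chosen below.

A \emph{form} will be a meromorphic section $\xi=a\,dz\wedge dv$ of $K_C\otimes M$, with poles only in $Z$, that is of the second kind as a $2$-form on $X$. By \cite[\S5]{SB3}, $F^1$ is the space of forms whose pole at each $P\in Z$ has order at most the ramification index $e_P$. At $P_i$ we take a co-ordinate $z$ with $\tau=\tau_i+z^2/2$. A double pole there is of the second kind exactly when $a$ has no term in $z^{-1}$.

Integration along the fibres turns $\xi$ into the $1$-form $c_0(1,\tau)a\,dz$ with values in $R^1f_*\C$. So, for suitable $c_0$, the usual residue formula for the cup product reads
\begin{equation}\label{cup}
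(\xi,\xi')=\sum_{P\in Z}\Res_P\Big[\Big(\int\tau a\,dz\Big)a'\,dz-\Big(\int a\,dz\Big)\tau a'\,dz\Big].
\end{equation}
It follows that $\eta_i=(z^{-2}+O(1))dz\wedge dv$ at $P_i$, for one of the two choices of $z$. Moreover, if $\xi\in F^1$ then $(\eta_i,\xi)$ is the coefficient of $z^{-2}$ in $\xi$.

Away from $Z$ the Gauss--Manin derivative $\pd_i=\pd/\pd\tau_i$ is differentiation with $\tau$ held fixed. Since $\pd_iz=-1/z$,
\begin{equation}\label{der}
\pd_i\sum b_nz^n\,dz\wedge dv=\sum\big(\pd_ib_n-(n+1)b_{n+2}\big)z^n\,dz\wedge dv
\end{equation}
at $P_i$. At the other points of $Z$ we just differentiate the coefficients. If $\xi$ is regular at $P_i$, put $\xi(P_i)=b_0$. When $L$ is good and the $\eta_k$ lie in $L^\perp$, we recover from (\ref{der}) the formula of \cite{SB1,SB3}:
$$\pd_i\eta_k=\beta_{ik}\eta_i,\qquad \beta_{ik}=\eta_k(P_i)\qquad(i\ne k).$$
So the entries of $H^{-1}dH$ are
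\begin{equation}\label{MC}
\omega_{ik}=(d\eta_k,\eta_i)=\beta_{ik}\,d\tau_i-\beta_{ki}\,d\tau_k .
\end{equation}
These are analogues of Rauch's formulae on Hurwitz spaces \cite{KK}, except that $\beta$ is not symmetric.

There is a further equation. Similar ones govern compatible flat diagonal metrics \cite{Mo}, and the use of residues to prove such identities is familiar from \cite{Kr}.

\begin{proposition}\label{lame}
Let $\kappa(\tau)=E_4^2/\Delta$ and $\kappa_r=\kappa(\tau_r)$. On $\sF$ we have, for $i\ne k$,
$$(\kappa_i\pd_i+\tfrac12\kappa_i')\beta_{ik}+(\kappa_k\pd_k+\tfrac12\kappa_k')\beta_{ki}+\sum_{r\ne i,k}\kappa_r\beta_{ri}\beta_{rk}=0.$$
\end{proposition}
\begin{proof}
Write $\eta_i=\varphi_i\,d\tau\wedge dv$. Then $\varphi_i$ has weight $3$ and vanishes at the cusps, while $\kappa$ has weight $-4$ and simple poles there. So $\kappa\varphi_i\varphi_k\,d\tau$ is a meromorphic $1$-form on $C$ with poles only in $Z$.

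Its residue at $P_r$, for $r\ne i,k$, is $\kappa_r\beta_{ri}\beta_{rk}$. At $P_i$ let the expansions of $\eta_i$ and $\eta_k$ be $z^{-2}+c+\cdots$ and $\sum b_nz^n$. The residue is then $\kappa_i(b_2+cb_0)+\frac12\kappa_i'b_0$, and $b_2+cb_0=\pd_i\beta_{ik}$ by (\ref{der}). The same holds at $P_k$, and the residues sum to zero.
\end{proof}

The equation keeps its shape when each $\tau_r$ is replaced by a function of $\tau_r$, provided that $\beta_{ri}\,d\tau_r$ and $d\tau_r^2/\kappa_r$ are treated as tensors. Note also that
\begin{equation}\label{sec}
\frac{d\tau^2}{\kappa}=\mathrm{const}\cdot\frac{dj^2}{j^2(j-1728)}=\mathrm{const}\cdot ds^2,\qquad\text{where } j=1728\sec^2s.
\end{equation}

Say that $X$ is \emph{plain} if the points $P\in Z$ have distinct $j$-invariants, different from $0$ and $1728$, and all $e_P\le3$. Then \emph{the monodromy of $j:C\to\PP^1$ is primitive}. For transpositions and $3$-cycles preserve each block of size at least $2$. So the action on the set of blocks is generated by two mutually inverse elements, of orders dividing $3$ and $2$, and is trivial.

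\begin{lemma}\label{flat}
Consider a disc of plain surfaces along which only $\tau_i$ varies. A sub-bundle $\sK$ of $F^1$ that is stable under $\pd_i$, and whose sections are regular at $P_i$, is zero.
\end{lemma}
\begin{proof}
By (\ref{der}) and induction, every section $\xi=\varphi\,d\tau\wedge dv$ of $\sK$ has $b_n=0$ for all even $n$. So $\varphi$ is an even function of $z$. Then $j$ and $\varphi^2/E_6$ generate a proper subfield of $\C(C)$, which by primitivity is $\C(j)$. Thus $\varphi^2$ is a meromorphic modular form of weight $6$ for $SL_2(\Z)$. It is holomorphic, because every fibre of $j$ has a point outside $Z$, and it vanishes at the cusp. So it is zero.
\end{proof}

\begin{corollary}\label{nonzero}
Let $L$ be a constant isotropic $h$-plane. At a general point of such a disc:
\begin{enumerate}
\item if $h>0$ then $P_i$ is not a base point of $F^2$;
\item $L$ is good;
\item if $\xi\in F^1\cap L^\perp$ is regular at $P_i$ and has constant principal parts, not all zero, then $\xi(P_i)\ne0$.
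\end{enumerate}
In particular no $\beta_{ik}$ vanishes on an open subset of $\sF$.
\end{corollary}
\begin{proof}
If (1) fails then $F^2$ is stable under $\pd_i$, contrary to the lemma.

For (2), suppose that $\sK=F^2\cap L^\perp$ and $\sK'=L\cap F^1$ have positive generic rank. Some section $\omega$ of $\sK$ has $\omega(P_i)\ne0$, since otherwise $\sK$ is stable. Then $\pd_i\omega$ lies in $L^\perp$ and equals $\omega(P_i)\eta_i$ modulo $F^2$. Pairing with it shows that the sections of $\sK'$ are regular at $P_i$. Hence $\pd_i\sK'\subset L\cap F^1=\sK'$, contrary to the lemma.

If (3) fails then $\pd_i\xi\in F^2\cap L^\perp=0$, and the lemma applies to the line spanned by $\xi$.
\end{proof}

\section{Moving the branch points}

Put $\Omega=\C-\{0,1728\}$ and let $\sB$ be the space of $N$-tuples of distinct points of $\Omega$. Take a framed surface whose branch points $j_k=j(P_k)$ define a point of $\sB$. The surface, the plane $L$ and the signs can be transported along any path in $\sB$, and the $\beta_{ik}$ continue meromorphically.

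Put $n=12d$, $m=10d-1$ and $A=\{1,\dots,m\}$. The cover $j$ is described by a transitive tuple $(\rho_0,\sigma_1,\dots,\sigma_N,\rho_1)$ in $\mathfrak S_n$ with product $1$. Here $\rho_0$ and $\rho_1$, the monodromies around $0$ and $1728$, have cycle types $3^{4d}$ and $2^{6d}$, and the $\sigma_k$ are transpositions. Covers with two special fibres were studied in general by Wajnryb \cite{W}; we prove directly what we need.

\begin{lemma}\label{normal}
The $j_k$ can be moved into any given disc $D\subset\Omega$ so that, after renumbering and with respect to paths in $D$,
$$\sigma_k=(k,k+1)\ \text{ for }k<m,\qquad \sigma_k=(2,3)\ \text{ for }k\ge m.$$
Then $\rho_1$ maps every letter outside $A$ into $A$.
\end{lemma}
\begin{proof}
Suppose that $q=0$. The covers are parametrized by a Zariski open set of Weierstrass equations, so it is enough to find one tuple of this shape. Take a planar trivalent tree with $2d+1$ leaves and attach a loop at each leaf. This graph has $4d$ vertices, $2d+1$ faces with one side and one face with $m$ sides. It gives $\rho_0$ and $\rho_1$ whose product is an $m$-cycle, and $N=m-1$.

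Suppose that $q>0$. We may use Hurwitz moves on the $\sigma_k$, and we may conjugate a final segment of the tuple by its product (a Dehn twist). By transitivity we can bring forward, one at a time, transpositions that join two cycles of the partial product, until $c=\rho_0\sigma_1\cdots\sigma_{4d-1}$ is an $n$-cycle. Do the same at the other end with $6d-1$ of the remaining transpositions. This leaves $2q$ of them between two $n$-cycles. If $\sigma$ is the first, then another, $\sigma'$, joins the two cycles of $c\sigma$, and we put it next to $\sigma$. Now $c$ and $c\sigma\sigma'$ are both $n$-cycles.

Among equivalent tuples with this last property, choose one for which the length $k$ of the shorter cycle of $c\sigma$ is least. Label the letters modulo $n$ so that $c(u)=u+1$ and $\sigma=(0,k)$. Conjugating the segment that starts at $\sigma'$ by a power of $c\sigma$, we get $\sigma'=(0,k')$ with $1\le k'\le k$. A Hurwitz move puts $\sigma'$ in the place of $\sigma$, so $k'=k$ and $\sigma'=\sigma$.

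Deleting this pair leaves a transitive tuple, which we normalize by induction on $q$. Its group is primitive and contains a transposition, so it is $\mathfrak S_n$. Carrying the pair around a suitable loop then conjugates it to $(2,3),(2,3)$.

Finally, $\rho_0$ and $\rho_1$ agree outside $A$, and $\rho_0$ has no $2$-cycle.
\end{proof}

An \emph{arc} will be an embedded path in $\Omega$ that joins two of the $j_k$ and meets no other. It determines two transpositions of a common fibre. Call it \emph{caustic} if they have exactly one letter in common; otherwise they commute. In the situation of Lemma \ref{normal} the caustic arcs in $D$ connect all the $j_k$.

An \emph{outer loop} is a simple loop $\gamma$ in $\Omega$ that meets $D$ only at a base point $*\in\pd D$. We also write $\gamma$ for its monodromy. Regard transpositions of $A$ as chords of an $m$-gon. Two disjoint chords that do not cross can be taken, in either order, as the first two factors of a minimal factorization of the $m$-cycle. Two chords with one common end can be so taken in one order. All minimal factorizations are Hurwitz equivalent. So we have the following.

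\begin{quote}
$(*)$ Let $\sigma,\sigma'$ be distinct chords that do not cross. There is an arc, made of $\gamma$ and two paths in $D$ and slightly perturbed, whose transpositions are $\sigma$ and $\gamma\sigma'\gamma^{-1}$. If the chords have a common end then we may first have to interchange them.
\end{quote}

\begin{lemma}\label{collide}
Let $j_l$ approach $j_k$ along an arc, the other branch points being general, and let $i\ne k,l$. Let $b(r)$ be the value of $\beta_{ik}^2$ after $j_l$ has then made $2r$ small circuits around $j_k$.
\begin{enumerate}
\item If the arc is caustic then $b$ is periodic and non-constant. Moreover $\beta_{ik}e_l/\beta_{il}e_k\to1$, where $e_k$ and $e_l$ are the leading coefficients of $\eta_k$ and $\eta_l$ in any local co-ordinate and trivialization of $M$ at the point of collision.
\item Otherwise $b$ is a rational function of $r$.
\end{enumerate}
\end{lemma}
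\begin{proof}
(1) The limit is a plain surface with a point of index $3$. Near it
$$\tau=\tau_0+w^3/3-\epsilon^2w,$$
the points $P_k,P_l$ are $w=\pm\epsilon$, and $\tau_l-\tau_k=4\epsilon^3/3$. By Corollary \ref{nonzero}(2), $L$ is good at $\epsilon=0$.

Let $\nu_p$ be the section of $K_C\otimes M$ whose only principal part is $(w-p)^{-2}dw\wedge dv$ and whose periods over $L$ vanish, the cycles being taken away from the collision. It is holomorphic in $p$ and in the moduli, and $\nu_0(P_i)\ne0$ at $\epsilon=0$ by Corollary \ref{nonzero}(3). Now $\eta_k=e_k\nu_\epsilon$ and $\eta_l=e_l\nu_{-\epsilon}$, where $e_k^2=-e_l^2=1/(2\epsilon)$. This gives the limit, and shows that $\epsilon\beta_{ik}^2$ is a unit. Each circuit multiplies $\epsilon$ by a primitive cube root of $1$.

(2) Let $Y\subset C$ be the inverse image of a small disc around $j_k$ and $j_l$. It is a union of discs and at most one annulus. One circuit restores the cover $j$, and so restores $X$ up to a quadratic twist supported on the annulus. So two circuits restore $X$; let $T$ be their monodromy on $V=H^1(C,R^1f_*\C)$.

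The family is constant outside $Y$, so $T-1$ factors as
$$V\to H^1(Y,R^1f_*\C)\to H^1_c(Y,R^1f_*\C)\to V.$$
On a disc or an annulus the natural map $H^1_c\to H^1$ vanishes. Hence $T^r=1+r(T-1)$. Finally, on a fixed surface $\beta_{ik}$ is a rational function of $L$.
\end{proof}

\section{Generic Torelli}

\begin{proposition}\label{rigid}
Suppose that $U\subset\sF$ is open and connected, and that $\Phi:U\to\sF$ is a local isomorphism with $H\circ\Phi=H$. If $\Phi$ is given in co-ordinates by functions of one variable, $j_k'=\mu_k(j_k)$, then it is the inclusion.
\end{proposition}
\begin{proof}
Primes will refer to the image under $\Phi$. Shrinking $U$, we can assume that both sets of branch points lie in $\sB$. By (\ref{MC}),
\begin{equation}\label{same}
\beta'_{ik}\,d\tau_i'=\beta_{ik}\,d\tau_i .
\end{equation}

\emph{Step 1: analytic continuation.} Let $Q_r=\mu_r^*(d\tau^2/\kappa)$. Pull back by $\Phi$ the equation of Proposition \ref{lame}, with $i,k\ne r$, and fix all the branch points except $j_r$. Since $\beta_{ri}\beta_{rk}\not\equiv0$ we can solve for $Q_r$. So $Q_r$ continues meromorphically along all paths in $\Omega$ that avoid the fixed points. As $Q_r$ does not depend on where these were fixed, it continues along all paths in $\Omega$.

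By (\ref{sec}), $\mu_r$ continues meromorphically along every path that avoids the zeros and poles of $Q_r$. So, after a small perturbation, any path in $\sB$ is carried by the $\mu_r$ to a path in $\sB$, and (\ref{same}) persists along it. We claim that

\begin{quote}
$(\dagger)$ along an arc from $j_l$ to $j_k$ that is caustic for $X$, the germ $\mu_l$ continues to $\mu_k$, and the resulting collision is caustic for $X'$.
\end{quote}

Compute $b(r)$ from the two sides of (\ref{same}). By Lemma \ref{collide}(1) it is periodic and non-constant. If $\mu_l(j_k)\ne\mu_k(j_k)$ then it would be constant. If these were equal but the transpositions for $X'$ commuted, it would be a rational function, which is also impossible. Since $j_k$ can be varied, $(\dagger)$ follows.

\emph{Step 2: the $\mu_k$ are a single M\"obius transformation.} Move to the position of Lemma \ref{normal}, and then contract the branch points towards a general point of $D$. Shrinking $D$, we can assume that each $\mu_k$ embeds $D$ in $\Omega$. By $(\dagger)$ they all equal one function $\mu$.

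Every outer loop $\gamma$ is part of a caustic arc. To see this, suppose first that $\gamma v=u$ for some distinct $u,v\in A$. Choose two further letters $p,p'\in A$, neither of which is the image of the other under $\gamma$. Name them so that the chords $(u,p)$ and $(v,p')$ do not cross, and apply $(*)$. If there are no such $u,v$, then $\gamma$ fixes some $v\in A$, because $m>n/2$, and we apply $(*)$ to two chords through $v$.

So $\mu$ returns to itself along every outer loop along which it continues. It follows first that $Q=\mu^*(d\tau^2/\kappa)$ is single-valued on $\Omega$. Let $\Omega_1\subset\Omega$ be the complement of its zeros and poles. Since $\pi_1(\Omega_1)$ is generated by outer loops, $\mu$ is a meromorphic function on $\Omega_1$. The same argument applies to the inverse germ, so $\mu$ is injective. An injective function has no isolated essential singularity. Hence $\mu$ extends to $\Omega$, and then to an automorphism of $\PP^1$.

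\emph{Step 3: the covers $j$ and $\mu^{-1}\circ j'$ are isomorphic.} By $(\dagger)$, applied to $\Phi$ and to its inverse, these covers have the same caustic arcs. So $\sigma_1',\dots,\sigma'_{m-1}$ satisfy the Coxeter relations of $\mathfrak S_m$ and generate a non-abelian quotient of it. As $m\ge9$, they are distinct, and we can label the sheets so that $\sigma_k'=(k,k+1)$ for $k<m$. For $k\ge m$ the transposition $\sigma'_k$ commutes with $(2,3)$ and $(4,5)$, but not with $(1,2)$ or $(3,4)$; so it is $(2,3)$. Thus the two monodromies agree over $D$.

Take an outer loop around just one of the points $0$, $1728$, $\mu^{-1}(0)$, $\mu^{-1}(1728)$. Its two monodromies $\gamma,\gamma'$ have order at most $3$. For $u,v\in A$ let $E(u,v)\in\Z/2$ count how many of $\gamma v,\gamma'v$ equal $u$. If the chords $(u,p)$ and $(v,p')$ are disjoint and do not cross, then by $(*)$
\begin{equation}\label{parity}
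E(u,v)+E(u,p')+E(p,v)+E(p,p')=0.
\end{equation}

Suppose that $E(u,v)=1$ for some $u\ne v$. Row $u$ and column $v$ of $E$ each have at most one other non-zero entry. So there are five letters $p\in A-\{u,v\}$ with $E(u,p)=E(p,v)=0$. At most four of the ten pairs of these letters lie in a cycle of $\gamma$, and likewise for $\gamma'$. So some pair has $E(p,p')=E(p',p)=0$. Naming it so that the chords do not cross contradicts (\ref{parity}).

Therefore, for distinct $u,v\in A$, we have $\gamma v=u$ if and only if $\gamma'v=u$. Now $\rho_1$ has a $2$-cycle inside $A$, so $\mu(1728)=1728$. Also $\rho_0$ maps some letter of $A$ into $A$, so $\mu(0)=0$. Moreover $\rho_1$ and $\rho_1'$ have the same $2$-cycles inside $A$. By Lemma \ref{normal} there remain $n-m$ letters of $A$, and each of $\rho_1,\rho_1'$ matches these with the $n-m$ letters outside $A$. Relabel the latter so that $\rho_1'=\rho_1$. Then $\rho_0'=\rho_0$, by the product relation. So we can take $C'=C$ and $j'=\mu\circ j$.

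\emph{Step 4: the surfaces are isomorphic.} Consider the local isomorphisms $\iota:M\to M'$ with
$$\iota(dv)^2/d\tau=(dv')^2/d\tau'.$$
Both sides are independent of the choice of periods, so these $\iota$ form a double cover $\widetilde C\to C$. It is unramified away from $j^{-1}\{\infty,\mu^{-1}(\infty)\}$. Since $d\tau$ has simple poles at the cusps, it is ramified at every point of $j^{-1}(\infty)$ if $\mu(\infty)\ne\infty$, and it is \'etale otherwise.

Over $P_k$ there is a unique point $\iota_k$ of $\widetilde C$ that takes the leading term of $\eta_k$ to that of $\eta_k'$. A caustic arc from $j_k$ to $j_l$ lifts to a path in $C$ from $P_k$ to $P_l$. Along this path $\iota_k$ continues to $\iota_l$, because $(e_k'/e_k)/(e_l'/e_l)\to1$ at the collision, by (\ref{same}) and Lemma \ref{collide}(1).

Let $C_D$ be the component of degree $m$ of $j^{-1}(D)$. It retracts onto a graph whose vertices are the letters of $A$ and whose edges are the $\sigma_k$, with midpoints $P_k$. Two edges at a vertex either give a caustic arc or are parallel, and in the second case both give caustic arcs with a third edge at that vertex. So $\widetilde C$ has a section over $C_D$ through all the $\iota_k$.

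Now apply $(*)$ to two chords with a common end and a loop around $\infty$ alone. This shows that $\widetilde C$ is unramified at a point over $\infty$. So $\mu$ also fixes $\infty$ and is the identity. Since $C_D$ has genus $q$ and connected boundary, its complement is a disc, and the section extends over $C$. It identifies the Weierstrass equations, and so gives an isomorphism $X\cong X'$ that respects the order and the signs.

\emph{Step 5: the framings agree.} Transport this isomorphism back to $U$. By (\ref{same}) the holomorphic form $\eta'_k-\eta_k$ vanishes at $N-1>\deg(K_C\otimes M)$ points, and so is zero. For $\omega\in F^2$ we have $(\pd_i\eta_i,\omega)=-\omega(P_i)$, so the $\pd_i\eta_i$ span $V/F^1$. Hence the $\eta_i$ and $\pd_i\eta_i$ span $L^\perp$, and $L'=L$. Finally $\psi'=\psi$, since they agree on the basis $(\eta_i)$.
\end{proof}

\begin{lemma}\label{triple}
For distinct $i,k,l$, the equation $\beta_{ik}\beta_{kl}\beta_{li}=\beta_{ki}\beta_{lk}\beta_{il}$ holds on no open subset of $\sF$.
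\end{lemma}
\begin{proof}
Fix a connected open set, and consider the triples for which the equation holds identically there. This set of triples is unchanged by analytic continuation. At a caustic collision the substitution $\epsilon\mapsto-\epsilon$ preserves $X$ and $L$ and interchanges two labels. By Lemma \ref{normal} these interchanges generate $\mathfrak S_N$. So if the equation holds for one triple then it holds for all. Suppose that it does.

Evaluating $\pd_l\eta_k=\beta_{lk}\eta_l$ at $P_i$ gives $\pd_l\beta_{ik}=\beta_{il}\beta_{lk}$. Therefore $r_{ik}=\beta_{ki}/\beta_{ik}$ depends only on $\tau_i$ and $\tau_k$. Since also $r_{ik}r_{kl}=r_{il}$, we can write locally $r_{ik}=v_i(\tau_i)/v_k(\tau_k)$. By (\ref{MC}) the flow of the non-zero vector field $\sum v_i\pd_i$ preserves $H$. This contradicts Proposition \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{triple}, at a general point $\omega_{ik},\omega_{kl},\omega_{li}$ span the same space as $d\tau_i,d\tau_k,d\tau_l$. This proves (1). Intersecting these spaces shows that a local isomorphism that preserves $H$ preserves each line $\C\,d\tau_i$, so that Proposition \ref{rigid} applies to it.

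We pass to (2) as in \cite{CDT}. The set of pairs $(x,x')$ with $x\ne x'$ and $H(x)=H(x')$ is a countable union of connected submanifolds of $\sF\times\sF$. Suppose that the first projection is somewhere submersive on one of them. A local section gives a map $\Phi$, without fixed points, such that $H\circ\Phi=H$. By (1), $\Phi$ is generically a local isomorphism, and Proposition \ref{rigid} gives a contradiction. So the image of the first projection lies in a countable union of submanifolds of dimension less than $N$. The same is then true of its image in $\sje$.
\end{proof}

\section{Special framings}

The next proof uses rational approximation and the implicit function theorem, as in the usual proofs that Noether--Lefschetz loci are dense; compare \cite{P}.

\begin{proof}[Proof of Theorem \ref{B}(2)]
Let $\eta$ be the $(1,1)$-component of $\eta_1$. If the line $\C\eta$ is real then $|(\eta,\bar\eta)|=1$. But this real-analytic function is unbounded near a caustic collision of $P_1$. So, using Corollary \ref{nonzero}(1), there is a dense set of surfaces for which $\C\eta$ is not real and no $P_k$ is a base point of $F^2$. Fix one.

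Let $Y$ be the set of isotropic vectors $\ell=\pd_1\eta_1+a\eta_1+\omega$, where $a\in\C$ and $\omega\in F^2$. Since
$$(\ell,\ell)=(\pd_1\eta_1,\pd_1\eta_1)+a^2-2\omega(P_1),$$
$Y$ is a paraboloid, isomorphic to $\C^h$. We claim that $(\ell,\bar\ell)$ takes both signs on $Y$.

It is positive when $\omega$ is moved far in a direction that vanishes at $P_1$, and such directions exist because $h\ge2$. Next, all $\ell\in Y$ have the same $(0,2)$-component $\bar\omega_1\ne0$. Rescale so that $(\omega_1,\bar\omega_1)=1$. Then $Y$ contains a conic
$$\ell=t\omega_1+u+\bar\omega_1,\qquad u=u_0+a\eta\in H^{1,1},\qquad 2t=-(u,u).$$
The form is negative definite on real $(1,1)$-classes, so $(u,\bar u)\le-2|t|$. Thus, at the infinitely many points where $|t|=1$, we have $(\ell,\bar\ell)\le0$, with equality only if $t^{-1/2}\ell$ is real. If equality held three times then the span of the conic would be real. Its intersection with $H^{1,1}$ is $\C\eta$, so this does not happen, and the claim follows.

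Therefore the locus $(\ell,\bar\ell)=0$ is Zariski dense in $Y$. Choose $\ell$ in it such that $\ell(P_k)\ne0$ for all $k\ne1$ and $\ell^{2,0}\notin\C\omega_1$. Then $\ell$ and $\bar\ell$ span a real isotropic plane that meets $F^1$ trivially.

This plane lies in a good real $L$. For suppose that $\Pi$ is real and isotropic, that $\dim\Pi<h$ and that $\Pi\cap F^1=0$. Then $\Pi^\perp\not\subset F^1+\Pi$, because $0\ne F^2\cap\Pi^\perp\not\subset\Pi$. Since $\Pi^\perp$ is spanned by real isotropic vectors, $\Pi$ can be enlarged.

Normalize the $\eta_k$ by $L$. Then $\ell=\pd_1\eta_1+a\eta_1$ for some constant $a$, and we extend $\ell$ to nearby surfaces by this formula. For $k\ne1$ we have $\beta_{1k}=-(\ell,\eta_k)$, which vanishes at $X$. For $r\ne1$ we have $\pd_r\ell=\ell(P_r)\eta_r$ modulo $\eta_1$, while $\pd_r\eta_k\in L^\perp$. So, at $X$,
$$\pd_r\beta_{1k}=-\delta_{rk}\,\ell(P_k)\qquad(r,k\ne1).$$
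This matrix is invertible. Hence for every isotropic plane near $L$ the equations $\beta_{1k}=0$ have a solution near $X$, and there $\pd_1H=0$. Rational isotropic $h$-planes are dense among the real ones, so we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(3)]
We first find a surface with a primitive sublattice $T\subset V_\Z$ of rank $2$ such that $T_\C$ is spanned by some $\omega\in F^2$ and its conjugate. If $h=1$ then the ordinary period map is generically \'etale, by Corollary \ref{nonzero}(1), so such surfaces are dense. In the other cases, pull back one of these along a simply branched cover of its base with general branch points. Take the surface with $q=1$ and a cover of degree $d$ if $h>q\ge1$, and the K3 surface and a cover of degree $d/2$ if $q=0$.

Choose any framing; one exists by \cite[\S3]{SB3}. An imaginary quadratic field acts on $T_\Q$. Choose a large split prime $p=\mathfrak p\bar{\mathfrak p}$ and a generator $\pi$ of a positive power of $\mathfrak p$. Let $\gamma$ act as $\pi/\bar\pi$ on $T_\Q$ and trivially on $T^\perp$. It is a rational Hodge isometry and is trivial on $F^1/F^2$. After replacing it by a power we can assume that it preserves $V_\Z[1/p]$.

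The planes $\gamma^sL$, for $s\ge0$, are good. They are distinct, since $\gamma^sL=L$ with $s>0$ would give $(\gamma^s-1)L\subset L\cap T_\C=0$, and then $L\perp T$. Let $\Lambda_s$ be the image of $L^\perp\cap\gamma^{-s}V_\Z$ in $L^\perp/L$. Then $\gamma^s$ identifies $(\Lambda_s,\eta_1,\dots,\eta_N)$ with the lattice and basis attached to $\gamma^sL$. As $X$ has only finitely many automorphisms, it is enough to show that there are only finitely many lattices $\Lambda_s$.

They are unimodular and agree away from $p$. Let $e\in T\otimes\Z_p$ be an isotropic eigenvector that is contracted by $\gamma$. Then $e^\perp\cap V_{\Z_p}$ lies in $\gamma^{-s}V_{\Z_p}$ for all $s\ge0$. A rational vector orthogonal to $e$ is orthogonal to $T$, so $L\not\subset e^\perp$. Hence $L^\perp\cap e^\perp$ maps onto $L^\perp/L$ over $\Q_p$. So the $\Lambda_s$ all contain a fixed lattice of full rank, and there are only finitely many of them.
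\end{proof}

\section{Rational surfaces}

Now $h=0$ and $V_\Z=\Lambda=E_8(-1)$; let $W$ be its Weyl group. Write $X$ as
$$y^2=4x^3-g_4(u)x-g_6(u),$$
and put $\Delta=g_4^3-27g_6^2$ and $J=3g_4'g_6-2g_4g_6'$. For a general co-ordinate $u$ on $\PP^1$, the divisor $Z$ consists of the eight zeros $u_i$ of $J$. The sign $\doteq$ means equality up to a non-zero constant that does not depend on $X$.

Put $dx/y=\varpi\,dv$. Then $d\tau\doteq J\,du/(\Delta\varpi^2)$, so that
\begin{equation}\label{explicit}
\eta_i\doteq\Big(\frac{\Delta(u_i)}{J'(u_i)}\Big)^{1/2}\xi_i,\qquad
\xi_i=\frac{1+c_i(u-u_i)}{(u-u_i)^2}\,du\wedge\frac{dx}{y}.
\end{equation}
Here $c_i=-(\varpi'/\varpi)(u_i)$, which satisfies $g_4'(u_i)=4c_ig_4(u_i)$ and $g_6'(u_i)=6c_ig_6(u_i)$. By \cite[\S7]{SB3}, if a section $S$ is given locally by $v=v_S(u)$ then
\begin{equation}\label{inter}
(\xi_i,S)\doteq(\varpi v_S')(u_i).
\end{equation}

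\begin{proposition}\label{imm}
$H$ is everywhere an immersion.
\end{proposition}
\begin{proof}
By (\ref{MC}) and (\ref{explicit}), a non-zero vector in the kernel of $dH$ gives $t\in\C^8-\{0\}$ with
$$t_i(1+c_k(u_i-u_k))=t_k(1+c_i(u_k-u_i))\quad\text{for all } i,k.$$
With co-ordinatewise products, this says that $t\wedge(1-cu)+(tu)\wedge c=0$.

We claim that there is a polynomial $p\ne0$ of degree at most $2$ with $p'(u_k)=2c_kp(u_k)$ for all $k$. If $t$ and $tu$ are dependent, then $t$ is supported at a single index $i$, and we take $p=(u-u_i)^2$. Otherwise Cartan's lemma gives $1-cu=(\alpha+\beta u)t$ and $c=(\beta+\gamma u)t$, and we take $p=\alpha+2\beta u+\gamma u^2$.

Then $pg_4'-2p'g_4$ and $pg_6'-3p'g_6$ have eight zeros, and so vanish. This makes $j$ constant, which it is not.
\end{proof}

To prove injectivity we first recover $Z$ from $H$. For $A\in\C^8$ define a bilinear form on $V$ by
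$$q_A(\alpha,\beta)=\sum_iA_i(\eta_i,\alpha)(\eta_i,\beta).$$
Fix a basis $\mathbf e$ of a general maximal isotropic subspace of $V$. Let $\Psi_A(\mathbf e)$ be the Gram determinant of $q_A$ on $\mathbf e$, and put
$$G(A,B)=\sum_{w\in W}\det(w)\,\Psi_A(w\mathbf e)\,\Psi_B(w\mathbf e).$$
This is symmetric in $A$ and $B$, and it depends only on $H$.

On the other hand, regard $\C^8$ as the ring of functions on $Z$, and put
$$\langle A\rangle=\sum_i\frac{A_i}{J'(u_i)},\qquad \Cat(A)=\det\big(\langle Au^{r+s}\rangle\big)_{0\le r,s\le3}.$$
The functional $\langle\ \rangle$ kills polynomials of degree at most $6$. So the space $\mathcal P$ of polynomials of degree at most $3$ is its own orthogonal complement for the pairing $\langle AB\rangle$. We write $\res$ for the resultant of binary forms.

\begin{proposition}\label{formula}
For every $X$ there is a constant $c_X\ne0$ with the following property. If $Q=f_1/f_0$ is a ratio of binary quadratics and $f_0$ has no zero in $Z$, then for all $A$
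$$G(Q,A)=c_X\,\frac{\res(f_0,f_1)^2}{\res(f_0,J)}\,\Cat(A).$$
\end{proposition}

We need a lemma. Suppose that $\sigma\in W$ has order $3$ and no fixed vector. Its eigenspaces $V_\pm$ are isotropic. A basis of a maximal isotropic subspace transverse to $V_+$ gives a number $z^2$, the determinant of its projection to $V_-$, and a skew form $\theta$ on $V_-$, whose graph it spans. (Determinants and Pfaffians refer to a chosen basis of $V_-$.) For a quadratic form $\delta$ in $\theta$, put
$$\Sigma(\delta)=\sum(z^8\delta(\theta))(w\mathbf e),$$
the sum being over those $w\in W$ for which $w\mathbf e$ is in the same family as $V_\pm$.

\begin{lemma}\label{average}
If $\mathbf e$ is general then $\Sigma(\Pf)\ne0$ and $\Sigma(\delta)=\frac16\operatorname{tr}(\delta)\,\Sigma(\Pf)$, where the trace is taken with respect to the quadratic form $\Pf$.
\end{lemma}
\begin{proof}
The pure spinor attached to such a basis is $\pm(z,z\theta,z^*)$, where $z^*=z\Pf\theta$. It lies in the half-spin representation $\C\oplus\bigwedge^2V_-^\vee\oplus\C$. We use triality for $E_8$ \cite[\S4]{G}: the inverse image in $\mathrm{Spin}_8$ of the rotation group $W^+$ acts on each half-spin representation as the rotation group of another root system of type $E_8$.

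The lift of order $3$ of $\sigma$ has fixed space $\bigwedge^2V_-^\vee$, of dimension $6$. So it lies in a parabolic subgroup of rank $2$, which must be of type $A_2$. Thus $z,z^*$ are isotropic co-ordinates on an $A_2$-plane. The group $W(E_6)^+$ fixes them and acts irreducibly on $\bigwedge^2V_-^\vee$. Averaging over it gives the second statement.

For the first, we must show that the average of $z^7z^*$ does not vanish on the cone of pure spinors, that is, is not divisible by the quadratic invariant $I_2$. The invariants of degree less than $8$ are polynomials in $I_2$. So $I_8=\sum_\alpha\alpha^8-cI_2^4$ is harmonic for some $c$, where $\alpha$ runs over the roots. The apolar pairing with $I_8$ is invariant and kills the multiples of $I_2$.

Its value on $z^7z^*$ is a non-zero multiple of the coefficient of $z(z^*)^7$ in the restriction of $\sum\alpha^8$ to the $A_2$-plane. The non-zero projections of the roots to this plane are the six roots of $A_2$ and, $27$ times each, the same six vectors divided by $\sqrt3$ and rotated through $\pi/6$. So that coefficient is a non-zero multiple of $1-27/3^4$, which is not zero.
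\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
We shall prove the formula with
\begin{equation}\label{cX}
c_X^2\doteq\res(\Delta,J)/\res(g_4,g_6)^2,
\end{equation}
which is finite and non-zero throughout $\sje$. By continuity we can assume that $X$ and $Q$ are general. So $g_4$ and $g_6$ have simple zeros, and the $j(u_i)$ are distinct.

Consider the Gauss--Eisenstein pencil of \cite{SB2}:
$$X_a:\quad y^2=4x^3-ag_4x-g_6,\qquad \Delta_a=a^3g_4^3-27g_6^2,\qquad J_a=aJ.$$
The $u_i$ and $c_i$ do not depend on $a$. A change of marking multiplies $G=G(Q,A)$ by $\pm1$, so $G^2$ is a single-valued function of $a$. We find its zeros and poles.

\emph{The nodal members.} There are $24$ values of $a$ at which some $\Delta_a(u_i)$ vanishes, and at each of them $X_a$ has one node. The $\eta_k$ with $k\ne i$ stay bounded, since their poles avoid the node, which can be resolved simultaneously. Then $\eta_i$ stays bounded by orthonormality. The monodromy is a reflexion and changes the sign of $G$. So $G^2$ vanishes at these $24$ points.

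\emph{The member $a=\infty$.} Here $X_a$ is isomorphic to $y^2=4x^3-g_4x-s^2g_6$, where $s^4=a^{-3}$. At $s=0$ this surface has four nodes, which can be resolved simultaneously over the $s$-disc. The classes $\xi_i$ are then holomorphic in $s$, and $\eta_i=O(s^{-1})\xi_i$.

At $s=0$ all the $\xi_i$ lie in one non-real eigenspace of $(x,y)\mapsto(-x,\sqrt{-1}\,y)$. This automorphism fixes the classes of the four exceptional curves, so that eigenspace has dimension at most $2$. Hence the $4\times4$ minors of $H$ are $O(s^{-2})$. By the Cauchy--Binet formula, $G=O(s^{-8})=O(a^6)$.

\emph{The member $a=0$.} The surface $X_0$ is smooth. It has an automorphism $\sigma:x\mapsto\zeta_3x$, with no fixed vector in $V$, that extends to the pencil by $a\mapsto\zeta_3^{-1}a$. So
$$\xi_i=\xi_i^++a\xi_i^-+O(a^2),\qquad \xi_i^\pm\in V_\pm.$$
For $\alpha\in V$ define $p_\alpha,r_\alpha\in\C^8$ to have entries $g_6(u_i)(\xi_i^+,\alpha)$ and $g_6(u_i)(\xi^-_i,\alpha)$. They depend only on the components $\alpha_-$ and $\alpha_+$, respectively. By (\ref{explicit}),
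\begin{equation}\label{expand}
q_A(\alpha,\beta)\doteq a^{-1}\langle Ap_\alpha p_\beta\rangle+\langle A(r_\alpha p_\beta+p_\alpha r_\beta)\rangle+O(a).
\end{equation}

A root $\alpha$ is the class of a section $(x(u),y(u))$ of $X_0$, of degrees at most $2$ and $3$. Since $\varpi\doteq g_6^{-1/6}$ on $X_0$, formula (\ref{inter}) gives
$$p_\alpha\doteq(3g_6x'-g_6'x)/y=2xy'-3x'y\in\mathcal P.$$
Taking $A=1$ in (\ref{expand}) now shows that $\langle r_\alpha p_\beta\rangle\doteq(\alpha_+,\beta_-)$. So $p:V_-\to\mathcal P$ is an isomorphism, which depends only on $g_6$ and the marking. We use it to give $V_-$ the basis $1,u,u^2,u^3$.

A maximal isotropic subspace that is not in the family of $V_+$ meets $V_+$. On it every $\Psi_A$ is $O(a^{-2})$, by (\ref{expand}). The other subspaces spanned by the $w\mathbf e$ are graphs of skew forms $\theta(p_\alpha,p_\beta)=\langle r_\alpha p_\beta\rangle$. On these
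$$\Psi_A\doteq a^{-4}z^4\Cat(A)+O(a^{-3}).$$

To compute $\Psi_Q$, use the basis $f_0,uf_0,f_1,uf_1$ of $\mathcal P$. Its determinant is $\pm R$, where $R=\res(f_0,f_1)$. The polar term of (\ref{expand}) vanishes on the first two basis vectors. On the last two its determinant is
$$\det\big(\langle u^{r+s}f_1^3/f_0\rangle\big)_{0\le r,s\le1}=\pm R^3/\res(f_0,J),$$
as we see by taking residues at the zeros of $f_0$. On the first two the constant term has determinant $\delta=4\theta_{13}\theta_{24}-(\theta_{14}+\theta_{23})^2$. So
$$\Psi_Q\doteq a^{-2}z^4\,\delta\, R/\res(f_0,J)+O(a^{-1}).$$

In this basis the Pfaffian is
$$\pm R\Pf\theta=\theta_{12}\theta_{34}-\tfrac14(\theta_{14}-\theta_{23})^2-\tfrac14\delta,$$
so that $\operatorname{tr}\delta\doteq R$. Lemma \ref{average} now gives
$$G\doteq a^{-6}\,\lambda\,\frac{R^2}{\res(f_0,J)}\,\Cat(A)+O(a^{-5}),\qquad \lambda=\pm\Sigma(\Pf)\ne0 .$$

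Here $\lambda^2$ is a single-valued algebraic function of $g_6$, with neither zeros nor poles where $\disc g_6\ne0$. Replacing $g_6$ by $t^6g_6$ multiplies $p$ by $t^5$, and so multiplies $z^8$ by $t^{80}$ and $\Pf\theta$ by $t^{-20}$. Thus $\lambda$ has degree $10$, and $\lambda^2\doteq(\disc g_6)^2$.

\emph{Conclusion.} We have shown that $a^{12}G^2$ is a polynomial in $a$ of degree at most $24$ that vanishes at the $24$ zeros of $\prod_i\Delta_a(u_i)$. So its value at $a=1$ is its value at $a=0$ multiplied by
$$\prod_i\frac{\Delta(u_i)}{\Delta_0(u_i)}\doteq\frac{\res(\Delta,J)}{\res(g_6,J)^2}.$$
Since $\res(g_6,J)\doteq\res(g_4,g_6)\disc g_6$, this is the stated formula, with $c_X$ as in (\ref{cX}).
\end{proof}

\begin{corollary}\label{sameZ}
If two framed rational surfaces $X,X'$ have the same period matrix, then there are co-ordinates on their bases such that $u_i'=u_i$ for all $i$.
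\end{corollary}
\begin{proof}
The two surfaces have the same $G$. Fix $Q$ of degree $2$ in $u$, and let $Q'=u'+t/(u'-b)$. The resultant of the numerator and denominator of $Q'$ is $\pm t$. Applying Proposition \ref{formula} to each side of $G(Q,Q')=G(Q',Q)$ gives
$$\Cat\big(u'+t/(u'-b)\big)=O(t^2).$$
As $b$ varies the vectors $1/(u'-b)$ span $\C^8$. So $\Cat$ and its differential vanish at $u'\in\C^8$.

If the form $\langle u'p_1p_2\rangle$ on $\mathcal P$ had rank $3$, with kernel $\C p$, then this differential would be a non-zero multiple of $A\mapsto\langle Ap^2\rangle$. So its rank is at most $2$. Since $\mathcal P^\perp=\mathcal P$, there are independent $p_1,p_2\in\mathcal P$, and $r_1,r_2\in\mathcal P$, with $u'p_k=r_k$ on $Z$.

Now $p_1r_2-p_2r_1$ has eight zeros and so vanishes. Thus $r_1/p_1=r_2/p_2$ is a rational function $\rho$ of some degree $e\le2$, and $u_i'=\rho(u_i)$ with at most $2-e$ exceptions. The $u_i'$ are distinct, so $e\ge1$. By symmetry there is a similar $\rho'$ in the other direction. Then $\rho'\circ\rho$ has degree at most $4$ and at least six fixed points, so it is the identity. We can therefore assume that $u_i'=u_i$ for $i\le7$.

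The function $Q=(u-u_8)(u-u_8')$ defines the same element of $\C^8$ for both surfaces. So their polynomials $\Cat$ are proportional. For a set $I$ of four indices, the coefficient of $\prod_{i\in I}A_i$ in $\Cat(A)$ is a fixed multiple of $\prod_{i\in I,\,k\notin I}(u_i-u_k)^{-1}$. Hence $(u_i-u_8)/(u_i-u_8')$ is the same for all $i\le7$, and $u_8'=u_8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
By Proposition \ref{imm} only injectivity remains. Suppose that $X$ and $X'$ have the same period matrix. By Corollary \ref{sameZ} they define the same self-adjoint operator $P$ on $V$, given by $P\eta_i=u_i\eta_i$. We recover $X$ from $P$.

The markings give an isometry $H^2(X,\Z)\cong H^2(X',\Z)$ that preserves the fibre and the zero section. It takes sections to sections, since these are the classes of square $-1$ and of degree $1$ on a fibre. Choose a conic bundle $w:X\to\PP^1$ and the corresponding one on $X'$.

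Then $X$ is a double cover $y^2=g(w,u)$ of $\PP^1\times\PP^1$, where $g$ has bidegree $(4,2)$. The conic bundle has eight singular fibres $w=w_a$, and in general co-ordinates
$$g(w_a,u)=\nu_a^2(u-b_a)^2,\qquad \nu_a\ne0.$$
Their components are the sections $S_a^\pm$ given by $y=\pm\nu_a(u-b_a)$. The projections $\epsilon_a\in V$ of the classes $S_a^+-S_a^-$ form an orthogonal basis, each of square $-4$.

At $u=u_i$ the elliptic fibration, together with the involution $y\mapsto-y$, is trivial to first order. The trivializing vector field projects to $\pd_u-\chi_i(w)\pd_w$, where $\chi_i$ is a polynomial of degree at most $2$. As $w$ is constant on $S_a^\pm$, formula (\ref{inter}) gives
\begin{equation}\label{cauchy}
(u_i-b_a)(\eta_i,\epsilon_a)=n_i\,\chi_i(w_a)/\nu_a,\qquad n_i\ne0.
\end{equation}
(If $u_i=b_a$ then both sides vanish, because the vector field is tangent to the branch curve.)

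We claim that the $\chi_i$ span all polynomials of degree at most $2$. Consider the linear map to quartics in $w$ given by
$$(\chi,k,l)\mapsto 2\chi'g-\chi g_w+k(2g-ug_u)+l\,g_u .$$
Its matrix $K(u)$ has five columns, of degrees at most $2,2,2,1,1$ in $u$. Since $j$ is not constant, $\det K\ne0$. The kernel of $K(u_i)$ is spanned by a vector $(\chi_i,k_i,l_i)$. Suppose that, in some basis, the first co-ordinate of every $\chi_i$ is zero. Then the cofactors of the first column of $K$ vanish at all eight $u_i$. They have degree at most $6$, so they are zero, and $\det K=0$. This proves the claim.

Define $B$ by $B\epsilon_a=b_a\epsilon_a$, and let $\Xi$ be the $8\times3$ matrix with rows $(1,w_a,w_a^2)/\nu_a$. By (\ref{cauchy}) and the claim, the matrix of $P-B$ in the basis $(\epsilon_a)$ has the same column space as $\Xi$. It is symmetric, so it equals $\Xi\,\Gamma\,{}^t\Xi$ with $\Gamma$ invertible. Thus it has rank $3$, and none of its $3\times3$ minors vanishes.

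Its off-diagonal entries are those of $P$. Each diagonal entry is then determined by the vanishing of a $4\times4$ minor that contains no other diagonal entry. So $X$ and $X'$ have the same $b_a$, and their matrices $\Xi$ differ by an element of $GL_3$.

This element takes eight points of the conic $(1:w:w^2)$ to points of the same conic, so it comes from $GL_2$. After the corresponding change of co-ordinates we have $w_a'=w_a$ and $\nu_a'=\nu_a$. Then the equations of $X$ and $X'$ agree at eight values of $w$, and so coincide.

The resulting isomorphism matches the fibre and the sections $S^\pm_a$, which span $H^2(X,\Q)$. So it induces the given isometry. In particular it preserves the zero section, and it is an isomorphism of framed surfaces.
\end{proof}

\end{document}
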